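\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\A}{A}

\numberwithin{equation}{section}

\begin{document}

\title[Embedding in abstract twisted Brin--Thompson groups]{A short proof of the embedding theorem for abstract twisted Brin--Thompson groups}
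\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier-Facio, Wu and Zaremsky proved that every finitely presented simple group $\Gamma$ embeds in a finitely presented, relatively simple, abstract twisted Brin--Thompson group $SV_G$, meeting the largest normal subgroup trivially. We give an elementary proof of this theorem, whose only outside input is that Thompson's group $V$ is finitely presented and simple. For $G$ we take an HNN extension of $\Gamma^4$ with two stable letters, acting on $S=\Gamma^2$. Relative simplicity and finite presentability of $SV_G$ are both read off from three families of relations. This also gives short proofs that faithful twisted Brin--Thompson groups are simple, and are finitely presented when the action is of type~(A).
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Building on Brin's higher dimensional Thompson groups \cite{brin04}, Belk and Zaremsky \cite{BZ} attached a simple group $SV_G$ to each faithful action of a group $G$ on a non-empty set $S$. These twisted Brin--Thompson groups have become a standard target for embeddings related to the Boone--Higman conjecture \cite{BH}. Fournier-Facio, Wu and Zaremsky \cite{FWZ} extended the construction to arbitrary actions, and showed that the resulting ``abstract'' groups are flexible enough to receive every finitely presented simple group, in a strong sense that we recall below.

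The purpose of this paper is to give a short and self-contained proof of their embedding theorem. It has three parts: relative simplicity of $SV_G$, finite presentability of $SV_G$, and the construction of a suitable action. We prove all three, assuming only that Thompson's group $V$ is finitely presented and simple.

\subsection{Relative simplicity}

The group $SV_G$ acts on the Cantor cube $C^S$, where $C=\{0,1\}^\N$. The kernel $SK_G$ of this action is called the \emph{canonical kernel}.

\begin{definition}[Relatively simple]
A group is \emph{relatively simple} if one of its proper normal subgroups, the \emph{largest}, contains all the others.
\end{definition}

\begin{lettertheorem}[{\cite[Theorem~A]{FWZ}}]\label{thrm:main:simple}
For any action of a group $G$ on a non-empty set $S$, the group $SV_G$ is relatively simple, and its largest normal subgroup is $SK_G$.
\end{lettertheorem}

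The proof in \cite{FWZ} reduces this to the faithful case \cite[Theorem~3.4]{BZ}. Ours treats all actions at once. A commutator argument shows that a normal subgroup not contained in $SK_G$ contains $V$, and the defining relations show that $V$ normally generates $SV_G$.

\subsection{Finiteness properties}

\begin{definition}[Type {$[\A_2]$}]
An action of $G$ on a non-empty set $S$ is of \emph{type~$[\A_2]$} if $G$ is finitely presented, every point stabilizer is finitely generated, and $G$ has finitely many orbits on $S\times S$.
\end{definition}

\begin{lettertheorem}[{\cite[Theorem~B]{FWZ}}]\label{thrm:main:fp}
If $G\curvearrowright S$ is of type~$[\A_2]$, then the group $SV_G$ has a finite presentation.
\end{lettertheorem}

For faithful actions this is due to Zaremsky \cite{Z}. Both \cite{Z} and \cite{FWZ} use the action on a subcomplex of the Stein complex. They need the Morse theoretic connectivity results of \cite{BZ}, further connectivity results for the subcomplex, and a criterion for finite presentability that tolerates infinitely generated edge stabilizers. We use no complexes. Instead we regard $SV_G$ as a group equipped with two endomorphisms, which make an element act on one half of the cube or on the other. We call this kind of structure a \emph{$V$-system}. As a $V$-system, $SV_G$ has an evident presentation (Proposition~\ref{prop:pres}), and any finitely presented $V$-system is finitely presented as a group (Lemma~\ref{lem:fp}). The converse and the type~$\mathrm{F}_\infty$ statement in \cite[Theorem~B]{FWZ} play no role in the embedding theorem, and we do not reprove them.

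\subsection{Embeddings}

\begin{definition}[Sharply embeds]
Let $N$ be a normal subgroup of $G$. A group \emph{sharply embeds} in $(G,N)$ if it is isomorphic to a subgroup of $G$ that meets $N$ trivially. If $G$ is relatively simple and $N$ is not specified, then $N$ is understood to be the largest normal subgroup.
\end{definition}

Here is the main theorem.

\begin{lettertheorem}[{\cite[Theorems~C and~5.1]{FWZ}}]\label{thrm:main:embed}
For every finitely presented simple group $\Gamma$ there is an action $G\curvearrowright S$ of type~$[\A_2]$ such that $\Gamma$ sharply embeds in $(G,\ker(G\curvearrowright S))$. Moreover, $SV_G$ is finitely presented and relatively simple, and $\Gamma$ sharply embeds in $SV_G$.
\end{lettertheorem}

The conclusion passes to subgroups of $\Gamma$. In the language of \cite{FWZ}, any group satisfying the Boone--Higman conjecture therefore satisfies the relative permutational Boone--Higman conjecture.

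In \cite{FWZ} the group $G$ is the group $\Aut_\Gamma(\Gamma*F_n)$ of automorphisms fixing $\Gamma$ pointwise, as studied by Belk, Fournier-Facio, Hyde and Zaremsky \cite{BFFHZ}. Its finite presentability rests on a theorem of Carette \cite{carette}. We keep the set $S=\Gamma^2$, the Nielsen moves and the transitivity argument from \cite{BFFHZ}, but we replace the automorphism group by an HNN extension of $\Gamma^4$. This is finitely presented by construction, and its point stabilizers are finitely generated because the associated subgroups are already transitive on $S$.

A recent preprint of OpenAI \cite{OAI} proves the Boone--Higman conjecture, by embedding any finitely generated group with solvable word problem in a group with a \emph{faithful} action of type~$[\A_2]$. This is stronger than the first assertion of Theorem~\ref{thrm:main:embed}, but the proof is much longer, passing through Steinberg groups and a self-referential construction of monoids. For the properties of $SV_G$ it quotes \cite{BZ,Z}, that is, the faithful cases of Theorems~\ref{thrm:main:simple} and~\ref{thrm:main:fp}.

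\subsection*{Outline}

Section~\ref{sec:groups} describes $SV_G$ as a permutation group and finds its presentation as a $V$-system. Theorems~\ref{thrm:main:simple} and~\ref{thrm:main:fp} are deduced in Sections~\ref{sec:simple} and~\ref{sec:fp}. Section~\ref{sec:embed} constructs the action and proves Theorem~\ref{thrm:main:embed}. The construction there can be read independently of the rest.

\subsection*{Acknowledgments}

Several other ingredients are borrowed. Baker's maps and cross relations go back to Brin \cite{brin04,brin05,brin10}, and appear in the presentations of the groups $nV$ in \cite{HM,quick}. Presenting a Thompson-like group by means of $V$ and copies of generators placed at binary addresses follows Scott \cite{scott} and Nekrashevych \cite{nek}; see also Dehornoy \cite{dehornoy}. Orbits of pairs and point stabilizers enter our presentation just as they do in Cornulier's work on wreath products \cite{cornulier}. In Section~\ref{sec:simple}, the commutator argument is the classical one of Higman \cite{higman}, and the trick of identifying an element with its square is taken from \cite[Section~3]{FWZ}, which in turn follows \cite{WWZZ}.

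\section{Construction of the groups}\label{sec:groups}

Throughout Sections~\ref{sec:groups}--\ref{sec:fp}, $G$ is a group acting on a non-empty set $S$. All actions are on the left.

\subsection{Thompson's group $V$}

By a \emph{word} we mean a finite binary word, possibly the empty word $\varnothing$. Two words are \emph{incomparable} if neither is a prefix of the other. A \emph{code} is a finite set of words containing exactly one prefix of each point of $C$. Codes are the same as leaf sets of finite rooted binary trees.

For a homeomorphism $v$ of $C$, write $v.\alpha=\beta$ if $v(\alpha\xi)=\beta\xi$ for all $\xi\in C$. For codes $P$ and $P'$, write $v\colon P\to P'$ if $\alpha\mapsto v.\alpha$ is defined on $P$ and is a bijection onto $P'$. Each bijection between two codes comes from a unique such $v$, and these homeomorphisms form Thompson's group $V$.

\begin{cit}[Thompson; see {\cite[Section~6]{CFP}}]\label{cit:V}
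The group $V$ is finitely presented and simple.
\end{cit}

\begin{observation}\label{obs:orbits}
Every non-empty word is carried to $0$ by some element of $V$. Every ordered pair of incomparable words is carried to $(0,1)$ or to $(0,10)$ by some element of $V$.
\end{observation}

\begin{proof}
A non-empty word lies in a code of some size $n\ge 2$, and $0$ lies in a code of every such size. A pair of incomparable words other than $\{0,1\}$ lies in a code of some size $n\ge 3$, and $\{0,10\}$ lies in a code of every such size. In each case, choose a suitable bijection between codes.
\end{proof}

\subsection{Abstract twisted Brin--Thompson groups}

Let $\Omega=C^S\times G$. The group $G$ acts on $\Omega$ by $g.(\kappa,x)=(g.\kappa,gx)$, where $(g.\kappa)(g.s)=\kappa(s)$. For $s\in S$ and $i\in\{0,1\}$, let $p_s^i\colon\Omega\to\Omega$ be the map that prepends $i$ to the coordinate $\kappa(s)$. Then $\Omega=p_s^0(\Omega)\sqcup p_s^1(\Omega)$, and
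\begin{equation}\label{eq:p}
g\,p_s^i=p_{g.s}^i\,g,\qquad p_s^i\,p_t^j=p_t^j\,p_s^i\quad(s\ne t).
\end{equation}

\begin{definition}[Tree]
A \emph{tree} $T$ is a finite rooted binary tree in which every non-leaf vertex has a \emph{color} in $S$. Vertices are named by words, so the root is $\varnothing$ and the children of $\mu$ are $\mu0$ and $\mu1$. The leaves form a code $L(T)$. If the path from the root to the leaf $\alpha=i_1\cdots i_n$ has colors $s_1,\dots,s_n$, put
\[
h_{T,\alpha}=p_{s_1}^{i_1}\cdots p_{s_n}^{i_n}.
\]
\end{definition}

The sets $h_{T,\alpha}(\Omega)$, for $\alpha\in L(T)$, partition $\Omega$. Each has the form $B\times G$, where $B\subseteq C^S$ is a \emph{dyadic brick}, meaning a set defined by prescribing prefixes in finitely many coordinates. Every dyadic brick arises this way from some tree.

\begin{definition}[Abstract twisted Brin--Thompson group]\label{def:main}
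The group $SV_G$ consists of the permutations of $\Omega$ of the form
\begin{equation}\label{eq:element}
h_{T,\alpha}(\omega)\longmapsto h_{T',v.\alpha}(\gamma(\alpha).\omega)\qquad(\alpha\in L(T),\ \omega\in\Omega),
\end{equation}
where $T$ and $T'$ are trees, $v\colon L(T)\to L(T')$ is in $V$, and $\gamma\colon L(T)\to G$ is a function. These permutations induce homeomorphisms of $C^S$, and the \emph{canonical kernel} $SK_G$ consists of those inducing the identity.
\end{definition}

That $SV_G$ is a group will be a by-product of Proposition~\ref{prop:pres}.

\begin{remark}
This agrees with the definition in \cite[Subsection~2.3]{FWZ}. The groupoid used there acts on disjoint unions of copies of $\Omega$, since its defining relations hold by \eqref{eq:p}. Elements of their group are given by quadruples (two trees, a bijection of leaves, and labels in $G$), and a quadruple acts by \eqref{eq:element}. If it acts trivially, then the $G$-coordinate shows that all its labels are trivial. It then lies in the Brin--Thompson group $SV$, which is by definition a group of homeomorphisms of $C^S$, so it is the identity. The two canonical kernels agree because the faithful twisted Brin--Thompson group $SV_{G/\ker(G\curvearrowright S)}$ is also a group of homeomorphisms of $C^S$.
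\end{remark}

\subsection{$V$-systems}

For $v\in V$ and $i\in\{0,1\}$, let $v_i\in V$ send $i\xi$ to $i\,v(\xi)$ and fix the other half of $C$ pointwise.

\begin{definition}[$V$-system, deferment]\label{def:system}
A \emph{$V$-system} is a group $E$ with a homomorphism $V\to E$, which we omit from the notation, and two endomorphisms $f\mapsto f_0$ and $f\mapsto f_1$ compatible with those of $V$. Define the \emph{deferment} $f_\alpha$ of $f$ to a word $\alpha$ by $f_\varnothing=f$ and $f_{i\alpha}=(f_\alpha)_i$, so that $(f_\beta)_\alpha=f_{\alpha\beta}$. We require that for all $f,f'\in E$:
\begin{itemize}
\item[(V1)] $f_0$ commutes with $f'_1$;
\item[(V2)] $vf_\alpha v^{-1}=f_\beta$ whenever $v\in V$ and $v.\alpha=\beta$.
\end{itemize}
A \emph{morphism} of $V$-systems is a homomorphism respecting deferments and the maps from $V$. A subset $A$ \emph{generates $E$ as a $V$-system} if $V$ and the deferments of the elements of $A$ generate $E$ as a group.
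\end{definition}

Deferring (V1) shows that $f_\alpha$ and $f'_\beta$ commute whenever $\alpha$ and $\beta$ are incomparable. Also by (V1), the map
\[
\delta(f)=f_0f_1
\]
is an endomorphism. Let $\sigma\in V$ be the element that swaps the first two letters. By (V2), $\sigma$ commutes with $\delta^2(f)=f_{00}f_{01}f_{10}f_{11}$ for every $f$.

\begin{example}\label{ex:sym}
Fix a color $o\in S$ once and for all. Let $V$ act on $\Omega$ through the coordinate $\kappa(o)$; this action is faithful. Write $\alpha\omega$ for the result of prepending the word $\alpha$ to this coordinate of $\omega\in\Omega$. For $f\in\Sym(\Omega)$, let $f_\alpha$ send $\alpha\omega$ to $\alpha f(\omega)$ and fix everything outside $\alpha\Omega$. This makes $\Sym(\Omega)$ a $V$-system.
\end{example}

For $s\in S$, the \emph{baker's map} $b(s)\in\Sym(\Omega)$ sends $p_s^i(\omega)$ to $i\omega$. In other words it moves the first letter of coordinate $s$ to the front of coordinate $o$. For all $g\in G$ and $s,t\in S$ we have
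\begin{align}
b(o)&=1,\tag{R1}\label{R1}\\
b(g.s)\,g&=\delta(g)\,b(s),\tag{R2}\label{R2}\\
\delta(b(t))\,b(s)&=\sigma\,\delta(b(s))\,b(t)\qquad(s\ne t).\tag{R3}\label{R3}
\end{align}
Indeed, by \eqref{eq:p}, both sides of \eqref{R2} send $p_s^i(\omega)$ to $i(g.\omega)$, and both sides of \eqref{R3} send $p_s^ip_t^j(\omega)$ to $ij\omega$.

\subsection{A presentation}

We now show that these relations define $SV_G$ as a $V$-system.

\begin{proposition}\label{prop:pres}
Let $E$ be a $V$-system with a homomorphism $G\to E$ and elements $b(s)$, $s\in S$, satisfying \eqref{R1}--\eqref{R3}. Suppose that $G$ and the $b(s)$ generate $E$ as a $V$-system, and that $\pi\colon E\to\Sym(\Omega)$ is a morphism taking each $g\in G$ and each $b(s)$ to the permutation of the same name. Then $\pi$ is injective, with image $SV_G$.
\end{proposition}

We need two lemmas, both about $E$. Given a tree $T$, let $b(T)\in E$ be the product of the elements $b(s_\mu)_\mu$, where $\mu$ runs over the non-leaf vertices, $s_\mu$ is the color of $\mu$, and each vertex stands to the right of its descendants. The choice of order does not matter, since factors at incomparable vertices commute. Thus attaching a caret of color $s$ at a leaf $\alpha$ multiplies $b(T)$ on the left by $b(s)_\alpha$. Also, if the root of $T$ has color $s$ and carries the subtrees $T^0$ and $T^1$, then
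\begin{equation}\label{eq:recursion}
b(T)=b(T^0)_0\,b(T^1)_1\,b(s).
\end{equation}
It follows from \eqref{eq:recursion} by induction that
\begin{equation}\label{eq:straighten}
\pi(b(T))\bigl(h_{T,\alpha}(\omega)\bigr)=\alpha\omega\qquad(\alpha\in L(T),\ \omega\in\Omega).
\end{equation}

\begin{definition}[Content, balanced]
The \emph{content} of a leaf is the multiset of colors on the path to it from the root. A tree is \emph{balanced of content $d$} if every leaf has content $d$.
\end{definition}

If a finite multiset $d$ contains the content of every leaf of $T$, then we can make $T$ balanced of content $d$ by repeatedly attaching, at any leaf where a color is missing, a caret of that color. In particular, any two trees can be enlarged to balanced trees of the same content.

\begin{lemma}\label{lem:balanced}
If $T$ and $T'$ are balanced of the same content $d$, then $b(T')=u\,b(T)$ for some $u\colon L(T)\to L(T')$ in $V$.
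\end{lemma}

\begin{proof}
Write $T\sim T'$ for the conclusion; this is an equivalence relation. We induct on the size of $d$. If $d$ is empty then both trees are trivial. Otherwise, let $s$ and $t$ be the colors of the roots of $T$ and $T'$.

If $s=t$, then the inductive hypothesis gives elements $u^0,u^1\in V$ relating the corresponding subtrees. By \eqref{eq:recursion} and (V1), we can take $u=(u^0)_0(u^1)_1$.

If $s\ne t$, choose a balanced tree $X$ whose content is $d$ with one $s$ and one $t$ removed. Let $U$ be the tree whose root has color $s$, whose two vertices at depth one have color $t$, and which has a copy of $X$ at each of the four vertices at depth two. Define $U'$ likewise with $s$ and $t$ exchanged. By \eqref{R3},
\[
b(U)=\delta^2(b(X))\,\delta(b(t))\,b(s)=\sigma\,\delta^2(b(X))\,\delta(b(s))\,b(t)=\sigma\,b(U'),
\]
and $\sigma\colon L(U')\to L(U)$. Together with the first case, this gives $T\sim U\sim U'\sim T'$.
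\end{proof}

\begin{definition}[Monomial, fraction]
A \emph{monomial} from a code $P$ to a code $P'$ is an element
\[
m=v\prod_{\alpha\in P}\gamma(\alpha)_\alpha
\]
of $E$, where $v\colon P\to P'$ is in $V$ and $\gamma\colon P\to G$. A \emph{fraction} is an element $b(T')^{-1}m\,b(T)$, where $m$ is a monomial from $L(T)$ to $L(T')$.
\end{definition}

By (V1) and (V2), the inverse of a monomial from $P$ to $P'$ is a monomial from $P'$ to $P$, and monomials from $P$ to $P'$ and from $P'$ to $P''$ compose to a monomial from $P$ to $P''$.

\begin{lemma}\label{lem:fraction}
Every element of $E$ is a fraction $b(T')^{-1}m\,b(T)$ with $T$ balanced.
\end{lemma}

\begin{proof}
Consider a fraction $b(T')^{-1}m\,b(T)$, a leaf $\alpha$ of $T$, and a color $s$. Put $g=\gamma(\alpha)$ and write $m=vm'g_\alpha$, where $m'$ is the product of the factors at the other leaves. By (V1), (V2) and \eqref{R2},
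\[
b(g.s)_{v.\alpha}\;m\;b(s)_\alpha^{-1}=vm'\bigl(b(g.s)\,g\,b(s)^{-1}\bigr)_\alpha=vm'g_{\alpha0}\,g_{\alpha1}.
\]
So the same element of $E$ is a fraction for the trees obtained by attaching a caret of color $s$ to $T$ at $\alpha$, and a caret of color $g.s$ to $T'$ at $v.\alpha$. Repeating this, we can replace $T$ by any enlargement, and in particular by a balanced one.

Now take two fractions $f=b(T')^{-1}m\,b(T)$ and $f'=b(U')^{-1}n\,b(U)$. We may assume that $T$ and $U$ are balanced of the same content. Then $b(T)=u\,b(U)$ with $u\colon L(U)\to L(T)$ by Lemma~\ref{lem:balanced}, and
\[
f(f')^{-1}=b(T')^{-1}\,(m\,u\,n^{-1})\,b(U')
\]
is a fraction. Hence the fractions form a subgroup.

It remains to see that this subgroup contains the generators. By \eqref{R1}, $b(T)=1$ whenever $o$ is the only color in $T$. Every code is the leaf set of such a tree, so all monomials are fractions, including the elements of $V$ and all the $g_\alpha$. Recoloring a vertex $\alpha$ of such a tree with the color $s$ shows that $b(s)_\alpha$ is a fraction too.
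\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pres}]
By \eqref{eq:straighten}, $\pi$ takes the fraction $f=b(T')^{-1}m\,b(T)$ to the permutation \eqref{eq:element}. So $\pi(E)=SV_G$ by Lemma~\ref{lem:fraction}.

Suppose that $\pi(f)=1$, and take $T$ to be balanced. Then $h_{T,\alpha}=h_{T',v.\alpha}\circ\gamma(\alpha)$ for every $\alpha\in L(T)$. Comparing $G$-coordinates gives $\gamma(\alpha)=1$, so $m=v$ and $h_{T,\alpha}=h_{T',v.\alpha}$. The map $h_{T,\alpha}$ determines the content of $\alpha$, since the multiplicity of $s$ is the length of the word prepended to coordinate $s$. Hence $T'$ is balanced of the same content as $T$. Lemma~\ref{lem:balanced} gives $b(T')=u\,b(T)$ with $u\in V$, so $f$ is conjugate to $u^{-1}v$. As $V$ acts faithfully on $\Omega$, we get $u=v$ and $f=1$.
\end{proof}

Taking $\pi$ to be an inclusion, we obtain:

\begin{corollary}\label{cor:gens}
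$SV_G$ is the subgroup of $\Sym(\Omega)$ generated by $V$ and all the elements $g_\alpha$ and $b(s)_\alpha$. In particular it is a $V$-system.\qed
\end{corollary}

\section{Relative simplicity}\label{sec:simple}

\begin{proof}[Proof of Theorem~\ref{thrm:main:simple}]
The normal subgroup $SK_G$ is proper, since $V$ acts non-trivially on $C^S$. Let $N$ be a normal subgroup of $SV_G$ containing an element $f\notin SK_G$. We must show that $N=SV_G$.

First we show that $V\le N$. The dyadic bricks form a basis of the Hausdorff space $C^S$, so $f$ moves some dyadic brick off itself. That is, some $h_{T,\alpha}(\Omega)$ is disjoint from its image under $f$. After conjugating $f$ by $b(T)$, we may assume by \eqref{eq:straighten} that $f(\alpha\Omega)\cap\alpha\Omega=\emptyset$. For $u,v\in V$, the elements $fu_\alpha f^{-1}$ and $v_\alpha$ have disjoint supports, and so $u_\alpha$ and $v_\alpha$ commute modulo $N$. Choosing $u$ and $v$ that do not commute, we get $1\ne[u_\alpha,v_\alpha]\in N\cap V$. Since $V$ is simple, $V\le N$.

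Write $\equiv$ for congruence modulo $N$. By (V2) and Observation~\ref{obs:orbits}, we now have $x_\alpha\equiv x_0$ for every $x\in SV_G$ and every non-empty word $\alpha$. Suppose that $x$ satisfies
\begin{equation}\label{eq:square}
x_\alpha\equiv x_{\alpha0}\,x_{\alpha1}\qquad\text{for all words }\alpha.
\end{equation}
Taking $\alpha=0$ gives $x_0\equiv x_0^2$, so $x_\alpha\in N$ for all non-empty $\alpha$. Taking $\alpha=\varnothing$ then gives $x\in N$ as well.

For $s\ne o$, relations \eqref{R1} and \eqref{R3} with $t=o$ give $b(s)=\sigma\,b(s)_0\,b(s)_1$. Deferring this to $\alpha$ shows that $b(s)$ satisfies \eqref{eq:square}. Hence $N$ contains every $b(s)_\alpha$. Deferring \eqref{R2} to $\alpha$ now shows that each $g\in G$ satisfies \eqref{eq:square}, so $N$ contains every $g_\alpha$. By Corollary~\ref{cor:gens}, $N=SV_G$.
\end{proof}

\section{Finiteness properties}\label{sec:fp}

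\subsection{Finitely presented $V$-systems}

Let $A$ be a set. Define a group $F(A)$ by adjoining to $V$ a generator $a_\alpha$ for each $a\in A$ and each word $\alpha$, subject to the relations
\begin{align}
v\,a_\alpha\,v^{-1}&=a_\beta&&(v\in V,\ v.\alpha=\beta),\label{eq:move}\\
[a_\alpha,a'_\beta]&=1&&(a,a'\in A,\ \alpha\text{ and }\beta\text{ incomparable}).\label{eq:commute}
\end{align}
For $i\in\{0,1\}$, the substitution $v\mapsto v_i$, $a_\alpha\mapsto a_{i\alpha}$ takes relations to relations, and so defines an endomorphism of $F(A)$. Axioms (V1) and (V2) need only be checked on generators, where they are instances of \eqref{eq:move}, of \eqref{eq:commute}, or of identities in $V$. (For instance, $v_0$ commutes with $a_{1\alpha}$ because $v_0.(1\alpha)=1\alpha$.) Thus $F(A)$ is a $V$-system. Identifying $a$ with $a_\varnothing$, any function from $A$ to a $V$-system extends to a morphism from $F(A)$.

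For $R\subseteq F(A)$, let $\langle A\mid R\rangle_V$ be the quotient of $F(A)$ by the normal closure of all the deferments of elements of $R$. This normal subgroup is invariant under deferment, so the quotient is again a $V$-system. Any morphism from $F(A)$ that kills $R$ factors through it.

\begin{lemma}\label{lem:fp}
If $A$ and $R$ are finite, then $\langle A\mid R\rangle_V$ is finitely presented as a group.
\end{lemma}

\begin{proof}
By (V2) and Observation~\ref{obs:orbits}, each deferment of $r\in R$ is conjugate to $r$ or $r_0$. So it suffices to show that $F(A)$ is finitely presented.

The generators $a_\varnothing$ occur only in trivial relations. For each non-empty word $\alpha$ choose $w(\alpha)\in V$ with $w(\alpha).0=\alpha$, taking $w(0)=1$, and use \eqref{eq:move} to eliminate $a_\alpha=w(\alpha)\,a_0\,w(\alpha)^{-1}$. Then \eqref{eq:move} says exactly that each $a_0$ commutes with every $u\in V$ such that $u.0=0$. These $u$ form the subgroup $\{v_1\mid v\in V\}\cong V$, which is finitely generated, so finitely many of the relations \eqref{eq:move} imply the rest. Given \eqref{eq:move}, Observation~\ref{obs:orbits} shows that each relation \eqref{eq:commute} is conjugate to one with $(\alpha,\beta)=(0,1)$ or $(0,10)$, and there are finitely many of these. Since $V$ is finitely presented, so is $F(A)$.
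\end{proof}

\subsection{Finite presentability of $SV_G$}

\begin{proof}[Proof of Theorem~\ref{thrm:main:fp}]
Fix a finite presentation of $G$ and a set $S_0\ni o$ of representatives of the orbits in $S$. The set $S_0$ is finite, since there are finitely many orbits in $S\times S$. Let $A$ consist of the generators of $G$ together with a symbol $b(s)$ for each $s\in S_0$. For each $t\in S\setminus S_0$, choose $s\in S_0$ and a product $g$ of generators of $G$ and their inverses with $g.s=t$, and let $b(t)$ stand for $\delta(g)\,b(s)\,g^{-1}\in F(A)$. Let $E=\langle A\mid R\rangle_V$, where $R$ imposes the following finitely many relations:
\begin{enumerate}
\item the defining relations of $G$;
\item $b(o)=1$;
\item $\delta(h)\,b(s)\,h^{-1}=b(s)$, for $s\in S_0$ and $h$ in a finite generating set of $\Stab_G(s)$;
\item relation \eqref{R3}, for one pair $(s,t)$ from each $G$-orbit of pairs of distinct points.
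\end{enumerate}
By Lemma~\ref{lem:fp}, $E$ is a finitely presented group. The abbreviations and the relations all hold in $\Sym(\Omega)$, so there is a morphism $\pi\colon E\to\Sym(\Omega)$ taking each generator of $G$ and each $b(s)$ to the permutation of the same name. We check the remaining hypotheses of Proposition~\ref{prop:pres}.

Item (1) gives a homomorphism $G\to E$, and item (2) is \eqref{R1}. Let $G$ act on the set $E$ by $g*x=\delta(g)\,x\,g^{-1}$. By item (3), $\Stab_G(s)$ fixes $b(s)$ for each $s\in S_0$. Hence the map $s\mapsto b(s)$ from $S$ to $E$ is $G$-equivariant, which is \eqref{R2}. Finally, \eqref{R2} gives
\[
\delta(b(g.t))\,b(g.s)=\delta^2(g)\;\delta(b(t))\,b(s)\;g^{-1}
\]
for all $g$, $s$ and $t$. Since $\sigma$ commutes with $\delta^2(g)$, relation \eqref{R3} for $(s,t)$ implies \eqref{R3} for $(g.s,g.t)$. So item (4) gives all of \eqref{R3}. By Proposition~\ref{prop:pres}, $E\cong SV_G$.
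\end{proof}

\section{Embedding results}\label{sec:embed}

Let $\Gamma$ be a finitely presented simple group, and put $S=\Gamma\times\Gamma$. Let $G$ be the HNN extension
\[
G=\left\langle\,\Gamma^4,\lambda,\rho\ \middle|\
\begin{aligned}
\lambda\,(a,b,b,c)\,\lambda^{-1}&=(a,b,a,c)\\
\rho\,(a,b,b,c)\,\rho^{-1}&=(a,c,b,c)
\end{aligned}
\quad(a,b,c\in\Gamma)\,\right\rangle.
\]
It is finitely presented, because $\Gamma^4$ is finitely presented and the relations need only be imposed for $(a,b,c)$ in a finite generating set of $\Gamma^3$. Define an action of $G$ on $S$ by
\[
(a,b,c,d).(x,y)=(axb^{-1},cyd^{-1}),\qquad\lambda.(x,y)=(x,xy),\qquad\rho.(x,y)=(xy,y).
\]
The defining relations are respected, since $(axb^{-1})(byc^{-1})=a(xy)c^{-1}$.

\begin{proposition}\label{prop:action}
The action $G\curvearrowright S$ is $2$-transitive and has finitely generated point stabilizers. In particular it is of type~$[\A_2]$.
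\end{proposition}

\begin{proof}
Let $Q$ be the image of $\Gamma^4$ in $G$. It is transitive on $S$, and the stabilizer in $Q$ of the point $(1,1)$ is $D=\{(a,a,c,c)\mid a,c\in\Gamma\}$. The subgroup $H=\langle D,\lambda,\rho\rangle$ is finitely generated and fixes $(1,1)$. We claim that it is the whole stabilizer.

Each of the three associated subgroups
\[
B_1=\{(a,b,b,c)\},\qquad B_2=\{(a,b,a,c)\},\qquad B_3=\{(a,c,b,c)\}
\]
is transitive on $S$, because the displayed elements take $(1,1)$ to $(ab^{-1},bc^{-1})$, $(ab^{-1},ac^{-1})$ and $(ac^{-1},bc^{-1})$ respectively. Hence $Q=B_iD$ for each $i$. Each $\tau\in\{\lambda^{\pm1},\rho^{\pm1}\}$ satisfies $\tau B_i=B_j\tau$ for some $i$ and $j$, and so
\[
\tau\,QH=\tau\,B_iH=B_j\,\tau H=B_jH\subseteq QH.
\]
Thus $QH$ is invariant under left multiplication by $Q$, $\lambda^{\pm1}$ and $\rho^{\pm1}$, and therefore $G=QH$. If $qh$ fixes $(1,1)$, with $q\in Q$ and $h\in H$, then so does $q$, whence $q\in D\le H$. This proves the claim.

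It remains to show that $H$ is transitive on $S\setminus\{(1,1)\}$. Conjugating $\lambda^{\pm1}$ by elements $(a,a,1,1)$ of $D$, we obtain elements of $H$ acting by
\[
(x,y)\longmapsto(x,\ ax^{\pm1}a^{-1}\,y)\qquad(a\in\Gamma).
\]
If $x\ne1$ then its conjugates generate $\Gamma$, so $\{x\}\times\Gamma$ lies in a single $H$-orbit. Using $\rho$ and the elements $(1,1,c,c)$ in the same way, $\Gamma\times\{y\}$ lies in a single $H$-orbit whenever $y\ne1$. Each set of the first kind meets each set of the second kind, and together they cover $S\setminus\{(1,1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main:embed}]
Take $G\curvearrowright S$ as above, which is of type~$[\A_2]$ by Proposition~\ref{prop:action}. Map $\Gamma$ to $G$ by $a\mapsto(a,1,1,1)$. This element acts by $(x,y)\mapsto(ax,y)$, which is non-trivial when $a\ne1$. So $\Gamma$ sharply embeds in $(G,\ker(G\curvearrowright S))$.

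The group $SV_G$ is finitely presented by Theorem~\ref{thrm:main:fp}, and relatively simple with largest normal subgroup $SK_G$ by Theorem~\ref{thrm:main:simple}. The action of $G$ on $\Omega$ embeds $G$ in $SV_G$. A non-trivial element of $\Gamma$ moves a point of $S$, so it permutes the coordinates of $C^S$ non-trivially and does not lie in $SK_G$. Hence $\Gamma$ sharply embeds in $SV_G$.
\end{proof}

\end{document}
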